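# A Superquadratic Lower Bound for Bounded Tree Edit Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

The *tree edit distance* of two rooted ordered labeled trees is the smallest number of node insertions, deletions, and relabelings that turn one into the other. Its bounded version asks whether two trees with $n$ nodes in total are at distance at most $k$.

For strings, this question takes $O(n+k^2)$ time [Landau & Vishkin; JCSS'88]. For trees, the dependence on $k$ has been reduced to $O(n+k^6\log k)$ [Kociumaka & Shahali; 2025], but the only published lower bound for unit costs is the quadratic one inherited from strings.

We show that trees are strictly harder. Unless the Strong Exponential Time Hypothesis (SETH) fails, unit-cost tree edit distance has no $O(n+k^{5/2-\varepsilon})$-time algorithm, even over a constant alphabet. More precisely, it needs $\min(nk,k^{5/2})^{1-o(1)}$ time at every polynomial relation between $n$ and $k$. The bound applies to all algorithms, including those using fast matrix multiplication, and it already follows from the hardness of satisfiability for general Boolean formulas. Under the same assumption, we obtain a $k^{3-o(1)}$ bound for weights obeying the triangle inequality and an $n^{2-o(1)}$ bound per update in the dynamic setting.

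## 1 Introduction

Edit distance measures how far apart two objects are by counting the local changes needed to turn one into the other. For strings, the changes act on characters. For hierarchical data, such as parse trees, structured documents, and RNA secondary structures, they act on the nodes of a rooted ordered tree. Since a string is a forest of isolated nodes, the tree version is at least as hard as the string version. It is natural to ask whether it is really harder.

The known algorithms suggest so. String edit distance takes $O(n^2)$ time, which is essentially optimal under SETH [BI18]. For trees, Tai's $O(n^6)$ bound [T79] was gradually lowered to $O(n^3)$ [ZS89, K98, DMRW10]. With unit costs, Mao [M21] broke the cubic barrier, and Nogler et al. [NPSVXY25] reached $\widetilde O(n^{(3+\omega)/2})$, where $\omega$ is the matrix multiplication exponent.

Lower bounds have lagged behind. Weighted tree edit distance is equivalent to All-Pairs Shortest Paths (APSP) [BGMW20, NPSVXY25], but Alman and Vassilevska Williams [AV26] recently refuted the APSP hypothesis. For unit costs, the recent accounts [HNS26, HKNS26] list no static lower bound beyond the one for strings, and Hu, Nogler, and Saha [HNS26] call a separation of the two problems a major open question.

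**Bounded Tree Edit Distance.** When the distance is at most $k$, strings can be compared in $O(n+k^2)$ time [Mye86, LV88], and this result is the benchmark for trees. Touzet [T05] and Akmal and Jin [AJ21] achieved $O(nk^3)$ and $O(nk^2\log n)$ time, respectively. Das et al. gave the first $\widetilde O(n+\mathrm{poly}(k))$ bound, with exponent 15 [DGHKSS22], and then lowered the exponent to 7 [DGHKS23]. Kociumaka and Shahali [KS25] reached $O(n+k^6\log k)$, also for weights that satisfy the triangle inequality. Published results leave open whether this line of work can end at $n+k^2$.

**Our Results.** We show that it cannot. Our assumption is Hypothesis 2.6. It follows from each of SETH, the 3-Orthogonal Vectors hypothesis, and the analogue of SETH for Boolean formulas.

**Theorem 1.1.** *Assume Hypothesis 2.6. For every $\varepsilon>0$, no algorithm decides in $O(n+k^{5/2-\varepsilon})$ time whether two trees with $n$ nodes in total have unit-cost edit distance at most $k$. This holds for an alphabet of size 10.*

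In particular, $O(n+k^\omega)$ time is impossible, since $\omega<5/2$. Theorem 1.1 is one point of the following trade-off.

**Theorem 1.2.** *Assume Hypothesis 2.6, and fix $\kappa\in(2/5,1]$ and $\varepsilon>0$. The problem of Theorem 1.1, restricted to $k\le n^\kappa$, has no algorithm with running time $O(n^{\min(1+\kappa,\,5\kappa/2)-\varepsilon})$.*

The exponent for strings is $\max(1,2\kappa)$. Thus trees are polynomially harder than strings for every $\kappa\in(2/5,1)$, and they need essentially $nk$ time once $k\ge n^{2/3}$.

The reduction has two parts. Section 3 builds a *pattern* forest and a *text* forest whose distance tells whether a formula accepts some triple $(a,b,c)$ of vectors. Here $b$ and $c$ range over lists of length $m$, whereas the single vector $a$ affects only a few labels. Section 4 packs about $m^3$ such comparisons into one pair of trees at distance about $m^2$. The resulting instance examines $m^5$ triples.

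The first part also has two direct consequences. One concerns the weighted problem solved in [KS25].

**Theorem 1.3.** *Assume Hypothesis 2.6. For every $\varepsilon>0$, no algorithm decides $\mathsf{ted}^w(F,G)\le k$ in $O(n+k^{3-\varepsilon})$ time for forests with $n$ nodes in total. This holds for a constant alphabet and normalized, not necessarily symmetric, weight functions that satisfy the triangle inequality and take values in $\{0,1,k+1\}$.*

With such weights, the unbounded problem takes $O(n^{2.9995})$ time [AV26, NPSVXY25]. Hence its exponent in $n$ is strictly smaller than the exponent in $k$ of the bounded problem.

The other consequence concerns updates. A quadratic bound was known for combinatorial algorithms with subcubic preprocessing, under a clique hypothesis [HNS26]. We remove both restrictions.

**Theorem 1.4.** *Assume Hypothesis 2.6. For every $\varepsilon>0$, no data structure with polynomial preprocessing time maintains the unit-cost edit distance of two forests with $n$ nodes under relabelings in $O(n^{2-\varepsilon})$ amortized time per update.*

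We do not determine the optimal exponent of $k$, and we prove no superquadratic bound in terms of $n$ alone.

**Related Work.** Several ingredients of our reduction have predecessors.

- Cassis, Kociumaka, and Wellnitz [CKW23] proved an $n+k^{5/2}$ bound for *weighted* strings under the APSP hypothesis. We borrow their idea of interleaving many similar strings with a fixed one, so that an alignment selects one comparison by shifting. Their reduction needs weights, as the $O(n+k^2)$ algorithm shows.
- Trees with a long spine and gadgets on both sides were used in [BGMW20]. Hu, Nogler, and Saha [HNS26] encode a third object in a small part of such a tree.
- Padding that makes all shifts equally expensive comes from the alignment gadgets of [BI18, ABV15, BK15].
- Reductions from formula satisfiability to sequence problems are due to Abboud et al. [AHVW16], who also show that refuting the formula version of SETH would give new circuit lower bounds. Lemma 3.1 is a variant of the encoding of formulas by monotone grid paths of Abboud and Bringmann [AB18].

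The new ingredients use the two sides of a spine together. In Section 3, they keep two independent choices fixed through many rounds. In Section 4, they enforce a sliding window of bounded width.

## 2 Preliminaries

We write $[i\,..\,j)=\{i,\dots,j-1\}$ and $[i\,..\,j]=\{i,\dots,j\}$. A forest is identified with its balanced string of labeled parentheses, and $|F|$ denotes its number of *nodes*. For a label $x$, the tree $x(F)$ is obtained by placing a root labeled $x$ above $F$. Two nodes are *comparable* if one is an ancestor of the other.

### 2.1 Alignments and Losses

An *alignment* of forests $F$ and $G$ is a partial bijection between their nodes that preserves the order of the parentheses. Equivalently, it preserves both ancestry and left-to-right order. An aligned node is *matched* if its partner has the same label, and *relabeled* otherwise.

The *cost* of an alignment is the number of unaligned nodes plus the number of relabeled pairs. The minimum cost is the tree edit distance $\mathsf{ted}(F,G)$ [T79]. In the weighted distance $\mathsf{ted}^w$, deleting $x$, inserting $y$, and relabeling $x$ to $y$ cost $w(x,\epsilon)$, $w(\epsilon,y)$, and $w(x,y)$, respectively. The function $w$ is *normalized* if $w(x,x)=0$ and all other values are at least 1.

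**Definition 2.1.** The *loss* of a node under an alignment is 0 if it is matched, 1 if it is relabeled, and 2 if it is unaligned.

Counting nodes shows that the unit cost of an alignment equals

$$|G|-|F|+\sum_{u\in F}\mathrm{loss}(u)\;=\;|F|-|G|+\sum_{v\in G}\mathrm{loss}(v).\tag{1}$$

Thus $\lambda(F,G):=\mathsf{ted}(F,G)-|G|+|F|$ is the smallest possible total loss of the nodes of $F$. We say that $F$ *embeds* in $G$ if $\lambda(F,G)=0$.

**Observation 2.2.** *For every label $x$, we have $\mathsf{ted}(x(F),x(G))=\mathsf{ted}(F,G)$, and hence $\lambda(x(F),x(G))=\lambda(F,G)$.*

*Proof.* Matching the roots gives one inequality. Conversely, at most one pair of an alignment contains a root: if one root is aligned with a non-root, the other root has no possible partner. Removing both roots and that pair does not increase the cost. ∎

### 2.2 Spine Forests

A *brick* is a tree that is a path. We write $\langle s\rangle$ for the brick whose labels, from top to bottom, spell the word $s$.

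**Definition 2.3.** A *spine forest* is specified by *spine nodes* $v_1,\dots,v_h$, an *anchor*, and a *left* and a *right list*. The anchor is a brick whose nodes share a label that occurs nowhere else. Each list contains $v_1,\dots,v_h$ in this order, interleaved with trees. The parenthesis string of the forest consists of three parts:

1. the left list, with every $v_i$ replaced by its opening parenthesis;
2. the anchor;
3. the items of the right list in reverse order, with every $v_i$ replaced by its closing parenthesis.

Both lists are therefore read from the outside toward the anchor. In a list, $T^j$ stands for $j$ copies of a tree $T$. An alignment of two spine forests with identical anchors is *anchored* if it matches the anchors node by node.

**Observation 2.4.**

1. *An anchored alignment pairs spine nodes with spine nodes, nodes of left trees with nodes of left trees, and nodes of right trees with nodes of right trees. It respects the order of both lists.*
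2. *If all trees on one side of both forests are bricks, an anchored alignment induces a partial bijection between those bricks.*
3. *Conversely, pair spine nodes with spine nodes and trees with trees, preserving the order of both lists. Together with any alignments of the paired trees and the matching of the anchors, this gives an anchored alignment.*

*Proof.* For (1), the three kinds of nodes are distinguished by their position relative to the anchor. For (2), nodes of one brick are comparable, whereas nodes of different trees are not. For (3), the order of all parentheses is preserved. ∎

**Lemma 2.5.** *If an alignment of two spine forests with identical anchors matches some anchor node, then there is an anchored alignment of no greater cost.*

*Proof.* Comparing positions with the matched anchor pair shows that nodes of left trees are aligned only with nodes of left trees, and likewise on the right. Let $\ell$ be the size of the anchor, and consider the pairs that contain an anchor node. They cannot include both a (spine, anchor) pair and an (anchor, spine) pair, as this would reverse ancestry. So they all use the anchor of the same forest, and there are at most $\ell$ of them. Replace them by the $\ell$ pairs matching the anchors. The result is an alignment, and its cost has not increased. ∎

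### 2.3 The Hardness Assumption

An instance of **Formula Triple** consists of sets $A,B,C\subseteq\{0,1\}^d$ and a formula $\varphi$. The formula is a binary tree of $\wedge$ and $\vee$ gates with $d$ leaves, which read $z[0],\dots,z[d-1]$ from left to right. The question is whether $\varphi(a\wedge b\wedge c)=1$ for some $a\in A$, $b\in B$, and $c\in C$, where the conjunction is taken coordinatewise. We allow repeated vectors, so the sets can be padded freely.

**Hypothesis 2.6.** *For every $\varepsilon>0$, Formula Triple with $|A|=|B|=|C|=N$ cannot be solved in $N^{3-\varepsilon}\,\mathrm{poly}(d)$ time.*

This follows from standard assumptions by the split-and-list argument of Williams [W05]. Take a De Morgan formula with $\nu$ variables and $d$ leaves, with negations pushed to the leaves, and split its variables into three equal groups. Represent an assignment to a group by the vector with zeros exactly at the leaves whose literals it falsifies. This gives an equivalent Formula Triple instance with $N=O(2^{\nu/3})$. Refuting Hypothesis 2.6 would thus solve formula satisfiability in $2^{(1-\varepsilon/3)\nu}\mathrm{poly}(d)$ time, and in particular refute SETH [IP01].

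The 3-Orthogonal Vectors problem is the special case in which $\varphi$ is a conjunction of clauses with three leaves, one for each set.

All our reductions are deterministic. They rule out deterministic or bounded-error algorithms, according to the version of the hypothesis assumed.

## 3 Evaluating a Formula with Few Relabelings

In this section, we express the search for $b$ and $c$ as a comparison of two forests in which $a$ determines only $d$ labels.

**Formulas as Monotone Routes.** For distinct $i,j\in[0\,..\,d)$, call $(i,j)$ *free* if the lowest common ancestor of leaves $i$ and $j$ in $\varphi$ is an $\vee$ gate. A *route* for $z\in\{0,1\}^d$ is a sequence $j_0\le\dots\le j_{d-1}$ in $[0\,..\,d)$ such that, for each $i$, either $(i,j_i)$ is free, or $j_i=i$ and $z[i]=1$.

**Lemma 3.1.** *We have $\varphi(z)=1$ if and only if $z$ has a route.*

**The Pattern.** Let $B=(b_0,\dots,b_{m-1})$ and $C=(c_0,\dots,c_{m-1})$. Set

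$$M=md,\qquad L=(2d+6)(m-1).$$

We use the labels $0,1,\mathtt x,\mathtt y,\bot,*$ and the bricks

$$X=\langle\mathtt x^3\rangle,\qquad Y=\langle\mathtt y^3\rangle,\qquad W=\langle\mathtt x^6\rangle,\qquad E=\langle\bot^3\rangle.$$

Both forests below have anchor $\langle *^{L+1}\rangle$.

The pattern $P(a,B)$ has spine nodes $u_0,\dots,u_{dm-1}$. For $i\in[0\,..\,d)$ and $\beta\in[0\,..\,m)$, the node $u_{im+\beta}$ has label $b_\beta[i]$. The pattern also has leaves $z_0,\dots,z_{d-1}$, where $z_i$ has label $a[i]$. Writing $\Lambda_i$ for the list $z_i,u_{im},\dots,u_{im+m-1}$, we define

$$\begin{aligned}
\text{left list:}\quad& u_0,\ X,\ u_1,\ X,\ \dots,\ X,\ u_{dm-1},\\
\text{right list:}\quad& Y^{m-1},\ \Lambda_0,\ W^M,\ \Lambda_1,\ W^M,\ \dots,\ W^M,\ \Lambda_{d-1},\ Y^{m-1}.
\end{aligned}$$

**The Text.** The text $Q(C)$ has a *port* $\Gamma_t$ for every $t\in[0\,..\,dM)$. Write $t=iM+\gamma d+j$ with $i,j\in[0\,..\,d)$ and $\gamma\in[0\,..\,m)$. The port *offers*

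- the labels 0 and 1 if $(i,j)$ is free,
- only the label 1 if $j=i$ and $c_\gamma[i]=1$, and
- no label otherwise.

As a list, $\Gamma_t$ consists of one leaf for each offered label, followed by one spine node for each offered label. The *layer* $S_i$ lists the spine nodes of $\Gamma_{iM},\dots,\Gamma_{(i+1)M-1}$. For $t\in[1\,..\,dM)$, let $W_t=\langle\mathtt x^6\mathtt y^3\rangle$ if $d$ divides $t$, and $W_t=W$ otherwise. The lists of $Q(C)$ are

$$\begin{aligned}
\text{left list:}\quad& E^{m-1},\ S_0,\ X^m,\ S_1,\ X^m,\ \dots,\ X^m,\ S_{d-1},\ E^{m-1},\\
\text{right list:}\quad& E^{m-1},\ \Gamma_0,\ W_1,\ \Gamma_1,\ W_2,\ \dots,\ W_{dM-1},\ \Gamma_{dM-1},\ E^{m-1}.
\end{aligned}$$

Both forests have $O(md^2)$ nodes and can be built in $O(md^2)$ time.

Intuitively, a cheap alignment shifts the left bricks by a fixed amount $\beta$. It can then align only the spine nodes $u_{im+\beta}$, which spell $b_\beta$. On the right, the shift may grow, but the bricks $Y$ confine it to one interval $[\gamma d\,..\,(\gamma+1)d)$. The interval selects $c_\gamma$, and the motion within it traces a route. We prove the following in Appendix A.

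**Lemma 3.2.** *We have $\lambda(P(a,B),Q(C))\le L$ if and only if $\varphi(a\wedge b\wedge c)=1$ for some $b\in B$ and $c\in C$.*

We also need forests that accommodate patterns without loss. The *host* $H(B)$ arises from $P(a,B)$ by replacing each $z_i$ with two adjacent leaves labeled 0 and 1. The *universal forest* $Z$ arises from $H(B)$ by replacing each spine node with two nested nodes labeled 0 and 1.

**Observation 3.3.** *The host does not depend on $a$, and $Z$ depends only on $m$ and $d$. The pattern $P(a,B)$ embeds in both, and $|H(B)|=|P(a,B)|+d$.*

## 4 Many Comparisons at Low Distance

Our main tool combines $VK^2$ comparisons into one. Its threshold $k$ can be much smaller than the total size of the patterns.

**Lemma 4.1.** *Let $V,K\in[1\,..\,\sigma]$ and $L,\delta\in[0\,..\,\sigma)$. Suppose that we are given forests $P_{t,p}$, $H_p$, $Q_q$, and $Z$, for $t\in[1\,..\,V]$ and $p,q\in[0\,..\,K)$, each with at most $\sigma$ nodes. Suppose also that every $P_{t,p}$ embeds in $H_p$ and in $Z$, and that $|H_p|\le|P_{t,p}|+\delta$.*

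*Then, in $O(V\sigma^2)$ time and with four additional labels, one can construct forests $F,G$ and an integer $k=O(\sigma^2+\delta V\sigma)$ such that*

$$\mathsf{ted}(F,G)\le k\quad\Longleftrightarrow\quad\lambda(P_{t,p},Q_q)\le L\ \text{ for some }t,p,q.$$

The forests $F$ and $G$ are spine forests. The new labels are $\circ$, $\#$, $\S$, and $\diamond$, and all spine nodes have label $\circ$. Set

$$g=L+1,\qquad J=2g+K,\qquad I=J+K,\qquad S=4gV+1.$$

For a forest $T$, let $\widehat T$ be the tree obtained by placing a path of $g$ nodes labeled $\circ$ above $T$. We call this path the *wrapper*.

**The Left Lists.** For $t\in[1\,..\,V]$, the *zone* $T_t$ is a list of $J$ *blocks*. Block $j\in[0\,..\,J)$ is the tree $\widehat P_{t,\,j\bmod K}$. We insert a spine node $u_{t,j}$ after the first $j$ blocks, for two ranges of $j$:

- the $g$ *early* nodes have $j\in[0\,..\,g)$;
- the $g$ *late* nodes have $j\in[g+K+1\,..\,J]$.

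The *filler* $T_\bot$ lists the trees $\widehat H_{j\bmod K}$ for $j\in[0\,..\,J)$ and has no spine nodes.

For $r\in[0\,..\,V+1]$, the list $U_r$ starts with the *separator* $\langle\#^S\rangle$, continues with $I$ *segments*, and ends with the separator $\langle\S^S\rangle$. Segment $i\in[0\,..\,I)$ is

$$v_{r,i},\quad\widehat Q_{i\bmod K},\quad\widehat Z,$$

where $v_{r,i}$ is a spine node. Let $U$ be this list with the spine nodes removed. The left lists are

$$\begin{aligned}
F:\quad&U,\ T_1,\ U,\ T_2,\ \dots,\ U,\ T_V,\ U,\\
G:\quad&U_0,\ T_\bot,\ U_1,\ T_\bot,\ \dots,\ U_V,\ T_\bot,\ U_{V+1}.
\end{aligned}$$

Thus $G$ has one period more than $F$. An alignment can skip that period at any zone $T_t$, and this lets it place the blocks of $T_t$ inside $U_t$.

**The Right Lists.** All trees in the right lists are copies of the brick $\langle\circ^g\rangle$. The forest $G$ has $(V+2)I$ of them, and $F$ has $K$ more. The spine nodes are positioned as follows.

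| Spine node | Number of bricks before it in the right list |
|---|---|
| $v_{r,i}$ | $rI+i$ |
| early $u_{t,j}$ | $tI+K+j$ |
| late $u_{t,j}$ | $tI+K+j-1$ |

Since $J<I$, these positions increase along each spine, so both forests are well defined.

The term $-1$ drives the construction. On the right, $F$ has the surplus, so a cheap alignment must accommodate all bricks of $G$. Suppose that it aligns an early and a late node. The right lists then bound the number of segments between their partners *from above*: there are fewer segments than blocks. On the left, one block therefore finds no copy of $\widehat Z$ and must use a text instead. The window can slide, so any pattern can meet any text. Aligning all $2g$ spine nodes of the zone pays for the resulting loss exactly when that loss is small.

**The Threshold.** Let $\ell_F,\ell_G$ count the nodes of left trees, $r_F,r_G$ the nodes of right trees, and $s_F,s_G$ the spine nodes. Define

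$$k_0=(\ell_G-\ell_F)+(r_F-r_G)+s_F+s_G,\qquad k=k_0-4g+L.$$

Both forests get the anchor $\langle\diamond^{k+1}\rangle$. Appendix B proves that this construction satisfies Lemma 4.1.

## 5 Summary

We now combine the two constructions.

**Proposition 5.1.** *Let $1\le V\le m$. A Formula Triple instance with $|A|=V$ and $|B|=|C|=m^2$ reduces in $O(Vm^2d^4)$ time to deciding $\mathsf{ted}(F,G)\le k$, where $k=O(m^2d^4)$ and the forests use 10 labels.*

*Proof.* Write $A=\{a_1,\dots,a_V\}$, and split $B$ and $C$ into lists $B_0,\dots,B_{m-1}$ and $C_0,\dots,C_{m-1}$ of length $m$. Set

$$P_{t,p}=P(a_t,B_p),\qquad H_p=H(B_p),\qquad Q_q=Q(C_q).$$

By Observation 3.3, Lemma 4.1 applies with $K=m$, $\delta=d$, and $\sigma=O(md^2)$. By Lemma 3.2, the resulting instance is positive exactly when the Formula Triple instance is. ∎

*Proof of Theorem 1.2.* Let $\mu=\min(1+\kappa,5\kappa/2)>1$, and suppose that there is an $O(n^{\mu-\varepsilon})$-time algorithm. We may assume $\mu-\varepsilon\ge1$.

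Take a Formula Triple instance whose sets have size $N=m^2$, and put $V=\lfloor m^{\min(2/\kappa-2,\,1)}\rfloor$. Then

$$Vm^2\le m^{2/\kappa}\qquad\text{and}\qquad m^{2\mu/\kappa}=\Theta(Vm^4).$$

Split $A$ into $O(m^2/V)$ parts of size $V$, and apply Proposition 5.1 to each part. By Observation 2.2, we can add common roots until both forests are trees and their total size $n$ satisfies $k\le n^\kappa$. This leaves $n\le m^{2/\kappa}\mathrm{poly}(d)$.

Each part is then solved in $Vm^{4-2\varepsilon/\kappa}\mathrm{poly}(d)$ time. The total is $N^{3-\varepsilon/\kappa}\mathrm{poly}(d)$, contradicting Hypothesis 2.6. ∎

*Proof of Theorem 1.1.* For $k\le n^{2/3}$, an $O(n+k^{5/2-\varepsilon})$ running time is $O(n+n^{5/3-2\varepsilon/3})$. This contradicts Theorem 1.2 with $\kappa=2/3$. ∎

The same bounds apply to algorithms that receive no threshold and whose running time depends on the actual distance. Such an algorithm can be stopped once it exceeds its time bound for distance $k$.

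*Proof of Theorem 1.3.* Let $|A|=|B|=|C|=m$ and $A=\{a_1,\dots,a_m\}$. With two new labels $\mathtt p$ and $\mathtt q$, define the trees

$$P'_t=\mathtt p(P(a_t,B)),\qquad Q'=\mathtt q(Q(C)),\qquad H'=\bot(H(B)),$$

and let

$$F=Q'P'_1Q'P'_2\cdots Q'P'_mQ',\qquad G=(Q'H')^{m+1}Q',\qquad k=|G|-|F|+m+L.$$

Then $n=O(m^2d^2)$ and $k=O(md^2)$.

For distinct $x,y$, each a label or $\epsilon$, set $w(x,y)=k+1$ if $y\in\{\mathtt p,\mathtt q\}$ and $(x,y)\ne(\mathtt p,\mathtt q)$. Set $w(x,y)=1$ otherwise. To check the triangle inequality, let $x,y,z$ be distinct with $w(x,z)=k+1$. Either $w(y,z)=k+1$, or $y=\mathtt p$ and $w(x,y)=k+1$.

An alignment of weighted cost at most $k$ uses only edits of cost 1. By (1), the nodes of $F$ then have total loss at most $m+L$. Each of the $m$ nodes labeled $\mathtt p$ loses at least 1, because $G$ has no such label. The forest $G$ has $m+2$ nodes labeled $\mathtt q$, and each must be aligned with a node labeled $\mathtt p$ or $\mathtt q$. Since $F$ has only $m+1$ nodes labeled $\mathtt q$, the root of some $P'_t$ is aligned with the root of a copy of $Q'$. Hence $\lambda(P(a_t,B),Q(C))\le L$.

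Conversely, suppose that this inequality holds for some $t$. Align $P'_t$ with the $(t+1)$st copy of $Q'$ in $G$, and insert the two adjacent copies of $H'$. Align the remaining trees in order. Only edits of cost 1 occur, and the total loss is at most $m+L$.

By Lemma 3.2, an $O(n+k^{3-\varepsilon})$-time algorithm would thus solve Formula Triple in $(m^2+m^{3-\varepsilon})\,\mathrm{poly}(d)$ time. ∎

*Proof of Theorem 1.4.* Suppose that preprocessing takes $O(n^c)$ time for an integer $c\ge1$, and assume $\varepsilon\le1$. Take sets of size $N=m^c$, and split $B$ and $C$ into lists of length $m$.

For each pair $B',C'$ of lists, initialize the data structure with $P(a,B')$ and $Q(C')$ for an arbitrary $a$. Go through all $a\in A$, using at most $d$ relabelings for each, and apply Lemma 3.2 to the reported distances. The total time is

$$(N/m)^2\,(m^c+Nm^{2-\varepsilon})\,\mathrm{poly}(d)=N^{3-\varepsilon/c}\,\mathrm{poly}(d),$$

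contradicting Hypothesis 2.6. ∎

## A Evaluating a Formula with Few Relabelings: Details

**Lemma 3.1 (restated).** *We have $\varphi(z)=1$ if and only if $z$ has a route.*

*Proof.* We use induction on $\varphi$. The claim is clear for a single leaf. Otherwise, let the two subformulas have leaves $[0\,..\,d')$ and $[d'\,..\,d)$.

If the root is $\wedge$, no pair with one index in each range is free. Routes are therefore exactly the concatenations of routes for the two subformulas.

If the root is $\vee$, all such pairs are free. A route for the first subformula extends by setting $j_i=d'-1$ for $i\ge d'$. A route for the second extends by setting $j_i=d'$ for $i<d'$. Conversely, consider a route for $\varphi$. If $j_{d'-1}<d'$, its first $d'$ entries form a route for the first subformula. Otherwise, its remaining entries form a route for the second. ∎

**Lemma 3.2 (restated).** *We have $\lambda(P(a,B),Q(C))\le L$ if and only if $\varphi(a\wedge b\wedge c)=1$ for some $b\in B$ and $c\in C$.*

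*Proof.* Write $P=P(a,B)$ and $Q=Q(C)$. All losses refer to nodes of $P$. We call the copies of $E$ or $Y$ at the start of a list *outer*, and those at its end *inner*.

**From a triple to an alignment.** Let $j_0\le\dots\le j_{d-1}$ be a route for $a\wedge b_\beta\wedge c_\gamma$, and put $t_i=iM+\gamma d+j_i$. The port $\Gamma_{t_i}$ offers both $a[i]$ and $b_\beta[i]$. Match $z_i$ with a leaf of this port and $u_{im+\beta}$ with one of its spine nodes. Match the anchors.

On the left, align the first $\beta$ bricks of $P$ with outer copies of $E$. Match the next $(d-1)m$ bricks with the copies of $X$, and align the last $m-1-\beta$ with inner copies of $E$. Exactly $im+\beta$ bricks precede $u_{im+\beta}$, so this respects the order of the left lists.

On the right, proceed as follows.

- Align the first $m-1-\gamma$ outer copies of $Y$ with outer copies of $E$. Match the other $\gamma$ into $W_d,W_{2d},\dots,W_{\gamma d}$.
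- For $i<d-1$, match the $M$ copies of $W$ after $\Lambda_i$ into $W_{t_i+1},\dots,W_{t_i+M}$.
- Match the first $m-1-\gamma$ inner copies of $Y$ into the bricks $W_{(d-1)M+\gamma'd}$ with $\gamma<\gamma'<m$. Align the other $\gamma$ with inner copies of $E$.

This respects the order of the right lists, because

$$\gamma d\le t_0,\qquad t_i+M\le t_{i+1},\qquad t_{d-1}<(d-1)M+(\gamma+1)d.$$

By Observation 2.4, we obtain an alignment. On each side, it relabels $m-1$ bricks of three nodes. It also leaves $d(m-1)$ spine nodes unaligned, and it matches every other node of $P$. The loss is $6(m-1)+2d(m-1)=L$.

**From an alignment to a triple.** Consider an alignment with loss at most $L$. It matches one of the $L+1$ anchor nodes, so by Lemma 2.5 we may assume that it is anchored. By Observation 2.4, it induces a partial bijection of bricks on each side. We bound three parts of the loss.

*Left bricks.* Let $e$ count the left bricks of $P$ without a partner, and let $f$ count the copies of $X$ in $Q$ without a partner. The pattern has $dm-1$ left bricks, and $(d-1)m-f$ of them are paired with a copy of $X$. Hence $m-1-e+f$ are paired with a copy of $E$. The left bricks lose at least

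$$6e+3(m-1-e+f)=3(m-1)+3e+3f.\tag{2}$$

*Spine nodes.* List the aligned spine nodes of $P$ in order. If two consecutive ones have partners in the same layer, then the left bricks between them have no partner, and there is at least one such brick. The layer changes at most $d-1$ times. So at most $d+e$ spine nodes are aligned, and the spine loses at least

$$2d(m-1)-2e.\tag{3}$$

*Right bricks.* Let $e'$ count the copies of $W$ in $P$ with no matched node, and let $s$ count the copies of $Y$ with a matched node. Let $r$ be the largest index such that a node of $W_r$ is matched with an outer $Y$, or 0 if there is none. Let $r'$ be the smallest index such that a node of $W_{r'}$ is matched with an inner $Y$, or $dM$ if there is none.

Both $r$ and $r'$ are multiples of $d$. Only bricks whose index is a multiple of $d$ contain the label $\mathtt y$, and the matched copies of $W$ use distinct bricks strictly between $r$ and $r'$. Therefore

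$$s\le\frac rd+\frac{dM-r'}d=M-\frac{r'-r}d,\qquad r'-r-1\ge(d-1)M-e'.\tag{4}$$

Together, these give $s\le m+(e'-1)/d$. As $s$ is an integer, $s\le m-1+e'$. The copies of $W$ and $Y$ thus lose at least

$$6e'+3\bigl(2(m-1)-s\bigr)\ge3(m-1)+3e'.\tag{5}$$

The bounds (2), (3), and (5) sum to $L+e+3f+3e'$. Hence $e=f=e'=0$, all three bounds are attained, and no other node has any loss. In particular:

- $s=m-1$;
- exactly $d$ spine nodes are aligned, and all of them are matched;
- every leaf $z_i$ is matched.

*Reading off $\beta$.* Let $\beta\in[0\,..\,m)$ be the number of left bricks of $P$ paired with outer copies of $E$. Since $e=f=0$, the first $im+\beta$ left bricks of $P$ have partners before $S_i$, and all others have partners after $S_i$. So only $u_{im+\beta}$ can be aligned into $S_i$. As $d$ spine nodes are matched, they are exactly the nodes $u_{im+\beta}$ for $i\in[0\,..\,d)$.

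*Reading off $\gamma$.* With $s=m-1$ and $e'=0$, the inequalities (4) give

$$(d-1)M<r'-r\le(d-1)M+d.$$

Since $r'\le dM$, we have $r=\gamma d$ for some $\gamma\in[0\,..\,m)$.

*Reading off the route.* The partners of $z_i$ and $u_{im+\beta}$ lie in ports, as they are labeled 0 or 1. Let $\Gamma_t$ be either of these ports. There are $iM$ copies of $W$ before $\Lambda_i$ and $(d-1-i)M$ after it, and their partners have distinct indices strictly between $r$ and $r'$. Hence

$$r+iM\le t\le r'-1-(d-1-i)M\le r+iM+d-1.$$

Thus $t=iM+\gamma d+j$ for some $j\in[0\,..\,d)$, which we call the *column* of the port. Moreover, $M$ copies of $W$ separate $\Lambda_i$ from $\Lambda_{i+1}$. So each column used by $\Lambda_i$ is at most each column used by $\Lambda_{i+1}$.

If $\Lambda_i$ uses a column $j$ with $(i,j)$ free, put $j_i=j$. Otherwise, both partners lie in the port of column $i$, which then offers only the label 1. In that case $a[i]=b_\beta[i]=c_\gamma[i]=1$, and we put $j_i=i$. The sequence $j_0,\dots,j_{d-1}$ is a route for $a\wedge b_\beta\wedge c_\gamma$, and Lemma 3.1 completes the proof. ∎

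## B Many Comparisons at Low Distance: Details

In this appendix, we prove Lemma 4.1 for the construction of Section 4.

*Proof of Lemma 4.1.*

**Sizes.** We have $g,J,I=O(\sigma)$ and $S=O(V\sigma)=O(\sigma^2)$. Hence each zone, filler, and list $U_r$ contains $O(\sigma^2)$ nodes. The trees of a filler have at least as many nodes as those of a zone, and at most $J\delta$ more. Therefore

$$0\le\ell_G-\ell_F=O(\sigma^2+\delta V\sigma).$$

Furthermore, $r_F-r_G=Kg$, $s_F=2gV$, and $s_G=(V+2)I$. This gives $0\le k=O(\sigma^2+\delta V\sigma)$. The forests, including their anchors, have $O(V\sigma^2)$ nodes and can be written down within that time.

**The cost of an anchored alignment.** Suppose that an anchored alignment has $h$ pairs of spine nodes. Let $\Delta$ be the total loss of the nodes in the left trees of $F$ and in the right trees of $G$. Apply the first expression in (1) to the left trees and the second to the right trees. All spine nodes have the same label, so the cost is $k_0+\Delta-2h$. It is at most $k$ exactly when

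$$\Delta+2(2g-h)\le L.\tag{6}$$

**From a comparison to an alignment.** Suppose that $\lambda(P_{t,p},Q_q)\le L$. Choose $j^*\in[g\,..\,g+K)$ and $D\in[0\,..\,K)$ with

$$j^*\equiv p\qquad\text{and}\qquad j^*+D\equiv q\pmod K.$$

Match the $t$ copies of $U$ before $T_t$ with the trees of $U_0,\dots,U_{t-1}$. Match the remaining copies with the trees of $U_{t+1},\dots,U_{V+1}$. Each zone other than $T_t$ now faces a filler, and we embed its blocks in the corresponding wrapped hosts. Align $T_t$ into $U_t$ as follows.

| Item of $T_t$ | Partner in $U_t$ |
|---|---|
| block $j<j^*$ | $\widehat Z$ in segment $j+D$ |
| block $j^*$ | $\widehat Q_q$ in segment $j^*+D$ |
| block $j>j^*$ | $\widehat Z$ in segment $j+D-1$ |
| early node $u_{t,j}$ | $v_{t,j+D}$ |
| late node $u_{t,j}$ | $v_{t,j+D-1}$ |

All these indices lie in $[0\,..\,I)$. Early nodes have $j<j^*$ and late nodes have $j\ge j^*+2$, so the pairing respects the order of the left lists. Block $j^*$ can be aligned with loss at most $L$, and every other block embeds in its partner.

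On the right, match the $y$th brick of $G$ with the $(y+K-D)$th brick of $F$, for every $y$. Each aligned spine node of $F$ is preceded by exactly $K-D$ more bricks than its partner. So the order of the right lists is respected as well.

Matching the anchors gives an anchored alignment with $h=2g$ and $\Delta\le L$. By (6), $\mathsf{ted}(F,G)\le k$.

**From an alignment to a comparison.** Suppose that $\mathsf{ted}(F,G)\le k$. An optimal alignment matches one of the $k+1$ anchor nodes. By Lemma 2.5, we may assume that it is anchored, and then it satisfies (6).

*Only one zone has aligned spine nodes.* Since $h\le s_F=2gV$, inequality (6) gives $\Delta\le L-4g+4gV<S$. Every separator of $F$ therefore has a matched node. Separators are bricks, and their labels occur nowhere else. We thus obtain an increasing, label-preserving map $\pi$ from the $2V+2$ separators of $F$ to the $2V+4$ separators of $G$, both numbered from 1.

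The labels of the separators alternate, so $\pi(y)-y$ is even. It is also nondecreasing in $y$ and lies in $[0\,..\,2]$. Hence it changes at most once, from 0 to 2.

Zone $T_t$ lies between separators $2t$ and $2t+1$. If $\pi(y)-y$ is the same at these two separators, then their images enclose only a filler, which has no spine nodes. So at most one zone $T_t$ has aligned spine nodes. Their partners lie between separators $2t$ and $2t+3$ of $G$, and hence in $U_t$.

Consequently, $h\le2g$. Now (6) yields

$$\Delta\le L<g\qquad\text{and}\qquad h\ge2g-L/2>g.$$

The zone has only $g$ early and $g$ late nodes. Thus some early node $u_{t,j}$ and some late node $u_{t,j'}$ are both aligned, say with $v_{t,i}$ and $v_{t,i'}$.

*The window is too short.* Since $\Delta<g$, every right brick of $G$ has a matched node. The $i'-i$ bricks between $v_{t,i}$ and $v_{t,i'}$ are therefore paired with distinct bricks between $u_{t,j}$ and $u_{t,j'}$. There are $j'-j-1$ of the latter, so

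$$i'-i\le j'-j-1.\tag{7}$$

*Some block meets a text.* There are $j'-j$ blocks between $u_{t,j}$ and $u_{t,j'}$ in the left list. Since $\Delta<g$, each of them has a matched wrapper node. Its partner is a wrapper node of a tree in one of the segments $i,\dots,i'-1$ of $U_t$. Different blocks use different trees, because all nodes of one wrapper are comparable.

Only $i'-i$ of these trees are copies of $\widehat Z$. By (7), some block $\widehat P_{t,p}$ has a wrapper node matched into a tree $\widehat Q_q$.

Every node of this block is comparable with the matched wrapper node. Since the alignment is anchored, all aligned nodes of the block have their partners in that same tree. By Observation 2.2,

$$\lambda(P_{t,p},Q_q)=\lambda(\widehat P_{t,p},\widehat Q_q)\le\Delta\le L.$$

This completes the proof. ∎
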